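\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title{De Giorgi's conjecture for quasi-stationary entire solutions of master equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove De Giorgi's conjecture, in the form with limits at infinity, for the equation
\[
(\partial_t-\Delta)^s u=f(t,u)\quad\text{in }\R^n\times\R,\qquad 0<s\le1,
\]
with a time-dependent balanced bistable nonlinearity. Let $u$ be monotone in $x_n$, tend to $\pm1$ on each vertical line uniformly in time, and be quasi-stationary, for example periodic or almost periodic in time. If $s\ge\frac12$ and $n\le8$, then $u$ depends only on $t$ and one space variable. If $s<\frac12$, the same holds whenever minimizing nonlocal minimal cones in $\R^{n-1}$ are flat. No uniformity in the horizontal variables is assumed.

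The equation has no known energy. Nevertheless, we show by the sliding method that in every dimension the blow-downs of the interface minimize the classical or the fractional perimeter.

\bigskip
{\em Mathematics Subject Classification} (2020): 35R11; 35K57; 35B08; 49Q05.

\bigskip
{\em Keywords:} De Giorgi's conjecture; master equation; sliding method; minimal surfaces; one-dimensional symmetry.
\end{abstract}

\maketitle

\section{Introduction}

In 1978 De Giorgi proposed the following analogue of the Bernstein problem for minimal graphs.

\textbf{De Giorgi's conjecture.} If $n\le8$, a bounded solution of $-\Delta u=u-u^3$ in $\R^n$ that increases in $x_n$ is a function of one Euclidean variable.

Ghoussoub and Gui \cite{GG} proved it for $n=2$, and Ambrosio and Cabr\'e \cite{AC} for $n=3$. Savin \cite{S1} reached $n\le8$ under the assumption that $u(x',x_n)\to\pm1$ as $x_n\to\pm\infty$ for each $x'$. Del Pino, Kowalczyk and Wei \cite{PKW} found counterexamples with these limits for $n\ge9$. For the operator $(-\Delta)^s$, the theorem with limits is due to Savin \cite{S2} when $s\ge\frac12$, and to Dipierro, Serra and Valdinoci \cite{DSV}, in low dimensions, when $s<\frac12$. Recent preprints remove the limit assumption, first for $n=4$ \cite{CFFFS,LLW}, then for $n\le8$ \cite{OAI,GJL}, and also for $\frac12\le s<1$ \cite{GJLX}. All these proofs rely on the variational structure of the equation.

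\textbf{Gibbons' conjecture.} In any dimension, a bounded solution whose limits $\pm1$ are attained uniformly in $x'$ depends only on $x_n$.

This was proved in \cite{BBG,BHM,F}. The hypothesis confines the interface to a slab, and the maximum principle then suffices. For this reason the result extends to time-dependent problems: see Berestycki and Hamel \cite{BH} for reaction-diffusion equations, and Chen and Ma \cite{CM} for the master equation
\begin{equation}\label{model}
(\partial_t-\Delta)^s u(x,t)=f(t,u(x,t))\quad\text{in }\R^n\times\R .
\end{equation}
Here, for $0<s<1$,
\[
(\partial_t-\Delta)^su=\frac1{|\Gamma(-s)|}\int_0^\infty\frac{u-S_\tau u}{\tau^{1+s}}\,d\tau,\qquad S_\tau u(x,t)=e^{\tau\Delta}[u(\cdot,t-\tau)](x).
\]
We also admit the heat operator, $s=1$.

In this paper we study De Giorgi's question itself for \eqref{model}, so that nothing is assumed about the shape of the interface. Some restriction on its motion is necessary, because the parabolic Allen--Cahn equation has curved monotone travelling waves for all $n\ge2$ \cite{CGHNR}. When $f$ depends on $t$, stationary interfaces do not exist in general. They are replaced by interfaces that oscillate about a fixed position, such as the time-periodic waves of speed zero in \cite{ABC}. These are not critical points of any known energy, and their linearization is not self-adjoint. The closest result without variational structure that we know is the two-dimensional theorem of De Silva and Savin \cite{DS} for fully nonlinear elliptic equations.

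By a \emph{solution} we mean a continuous function with values in $[-1,1]$ that satisfies \eqref{model} in the sense of distributions. This includes the classical solutions of \cite{CM}. We assume the following.
\begin{itemize}
\item[(F1)] $f$ is continuous on $\R\times[-1,1]$, Lipschitz in $u$ uniformly in $t$, and $f(t,\pm1)=0$. For some $\mu>0$ and $\delta\in(0,1)$, the function $f(t,u)+\mu u$ is nonincreasing in $u$ on $[-1,-1+\delta]$ and on $[1-\delta,1]$.
\item[(F2)] $f$ is balanced: for $n=1$ there is a solution $U(z,t)$, nondecreasing in $z$, with $U\to\pm1$ as $z\to\pm\infty$ uniformly in $t$.
\end{itemize}
A solution $u$ is called \emph{quasi-stationary} if there are $M,\eta>0$ such that, for every $(x,t_0)$ and either sign,
\begin{equation}\label{Q}\tag{Q}
\pm u\ge1-\eta\ \text{ in }B_M(x)\times(t_0-M,t_0)\ \Longrightarrow\ \pm u(x,t)\ge1-\delta\ \text{ for all }t .
\end{equation}
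In words, a point that is once deep inside a phase belongs to that phase at all times.

Let $\Per_s$ denote the classical perimeter if $s\ge\frac12$, and the fractional perimeter $\Per_s(H)=\int_H\int_{H^c}|x-y|^{-n-2s}$ of \cite{CRS} if $s<\frac12$. Let $n_s$ be the supremum of the dimensions in which every nontrivial cone that locally minimizes $\Per_s$ is a half-space. Then $n_s=7$ for $s\ge\frac12$ (see \cite{Mag}). For $s<\frac12$ one has $n_s\ge2$ by \cite{SV}, $n_s\ge3$ by the preprint \cite{cones}, and $n_s\ge7$ when $s$ is close to $\frac12$ by \cite{CV}.

\begin{theorem}\label{main}
Let $0<s\le1$ and $2\le n\le n_s+1$, and assume {\rm(F1), (F2)}. Let $u$ be a quasi-stationary solution of \eqref{model} that is nondecreasing in $x_n$ and satisfies
\begin{equation}\label{lim}
\lim_{x_n\to\pm\infty}u(x',x_n,t)=\pm1\quad\text{for each }x'\in\R^{n-1},\text{ uniformly in }t .
\end{equation}
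Then there is a unit vector $e$ with positive last component such that $u$ depends only on $e\cdot x$ and $t$, and is strictly increasing in $e\cdot x$. In particular, this holds for all $n\le8$ when $\frac12\le s\le1$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\frac12\le s\le1$ and $2\le n\le8$, and let $a(t)$ be positive, continuous and periodic. Let $u$ be a time-periodic solution of
\[
(\partial_t-\Delta)^su=a(t)(u-u^3)
\]
that is nondecreasing in $x_n$ and tends pointwise to $\pm1$ as $x_n\to\pm\infty$. Then $u$ depends only on $t$ and one space variable.
\end{corollary}

\begin{remark}
Condition \eqref{Q} holds if $u$ is periodic in $t$, or almost periodic in $t$ uniformly in $x$. It also holds under the uniform limits of \cite{CM}. Both \eqref{Q} and (F2) are necessary for the conclusion of Theorem \ref{main}. For $s=1$ the bound $n\le8$ is sharp, by \cite{PKW}.
\end{remark}

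\begin{remark}
For stationary solutions of autonomous equations, Theorem \ref{main} gives back the theorems on monotone solutions in \cite{S1,S2,DSV}. To our knowledge the time-dependent case is new even for $s=1$ and $n=2$. We do not remove the limit assumption \eqref{lim}, and we do not know whether \eqref{Q} follows from the other hypotheses. Note also that (F1) is stronger than the condition on $f$ in \cite{CM}.
\end{remark}

Our barriers are built by composing the profile $U$ with the distance from a set. They are estimated by the following average inequalities, in which the set may be arbitrarily rough. We write $\Phi$ for the standard normal distribution function.

\begin{theorem}\label{avg}
Let $H\subset\R^n$ be compact and nonempty, $\ell>0$ and $d=\ell-\dist(\cdot,H)$. Let $V$ be continuous and nondecreasing with $V(\pm\infty)=\pm1$, and put $V_\tau=e^{\tau\partial_z^2}V$. Let $x\notin H$ and $\tau>0$.

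{\rm(i)} If $B_r(x)\cap H=\emptyset$ and $\Delta d\ge a$ in $B_r(x)$ in the sense of distributions, where $a\in\R$, then
\[
e^{\tau\Delta}[V(d)](x)\ge V_\tau(d(x)+a\tau)-C_ne^{-r^2/(4n\tau)} .
\]

{\rm(ii)} If $|H|>0$, $p\in H$ is nearest to $x$, and $\Phi(a/\sqrt{2\tau})=e^{\tau\Delta}\one_H(p)$, then
\[
e^{\tau\Delta}[V(d)](x)\ge V_\tau(d(x)+a)-(1-V(\ell))\,e^{\tau\Delta}\one_H(x).
\]
\end{theorem}

Define the two phases and the interface of $u$ by
\[
\Omega^\pm=\operatorname{int}\{x:\pm u(x,t)\ge1-\delta\text{ for all }t\},\qquad\Sigma=\R^n\setminus(\Omega^+\cup\Omega^-).
\]
The main idea is to choose $H$ as the solution of a geometric variational problem and then to slide $u$ against the resulting barrier. This yields a variational structure at large scales, although the equation provides none.

\begin{theorem}\label{blow}
Let $n\ge2$ be arbitrary, and let the other hypotheses of Theorem \ref{main} hold. Let $x_k\in\Sigma$ and $R_k\to\infty$. Along a subsequence, $(\Sigma-x_k)/R_k$ converges locally in the Hausdorff distance to the common boundary of two disjoint open sets $E^\pm$. These sets are complementary up to a null set and minimize $\Per_s$ in every ball. Each compact subset of $E^\pm$ lies in $(\Omega^\pm-x_k)/R_k$ for large $k$.
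\end{theorem}

Several ingredients are borrowed. Barriers made from distance functions go back at least to \cite{ESS}, and minimizing hulls are used, for instance, in \cite{HI}. The linearization of a flat interface follows \cite{S1,CRS}. We replace the Harnack inequality of those papers by a choice of scales modelled on the P\'olya peaks of function theory. The final sliding argument is of the type used in \cite{BHM,CM}.

Section \ref{s2} contains the integral form of the equation and a sliding lemma. Section \ref{s3} proves Theorem \ref{avg}. In Section \ref{s4} we establish two comparison principles for sets and deduce Theorem \ref{blow}. Section \ref{s5} proves Theorem \ref{main} and Corollary \ref{cor}.

\section{Preliminaries}\label{s2}

From now on $u$ is as in Theorem \ref{blow}. Positive constants $c,C$ may depend on $n,s,f,U,M,\eta$. The hypotheses are invariant under the change of $u$ into $-u(x',-x_n,t)$ and of $f$ into $-f(t,-u)$. Every statement about $\Omega^+$ therefore has a counterpart for $\Omega^-$.

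Extend $f$ by $f(t,v)=-\mu(v\mp1)$ for $\pm v>1$. Let $\Lambda$ be twice its Lipschitz constant, and put $F(t,v)=v+f(t,v)/\Lambda$. The difference quotients of $F(t,\cdot)$ lie in $[\frac12,\frac32]$. On $(-\infty,-1+\delta]$ and on $[1-\delta,\infty)$ they are at most $q:=1-\mu/\Lambda\in[\frac12,1)$. Let $g(\tau)=\Lambda e^{-\Lambda\tau}$ if $s=1$, and
\[
g(\tau)=\frac{\Lambda\sin\pi s}{\pi}\int_0^\infty\frac{\xi^se^{-\xi\tau}\,d\xi}{\xi^{2s}+2\Lambda\xi^s\cos\pi s+\Lambda^2}\qquad\text{if }s<1 .
\]
This is a positive decreasing probability density on $(0,\infty)$. The reciprocal of the denominator is $\Lambda^{-2}+O(\min\{1,\xi^s\})$, so for some $c_*>0$,
\begin{equation}\label{gas}
|\tau^{1+s}g(\tau)-c_*|\le C\min\{1,\tau^{-s}\}\qquad(s<1).
\end{equation}
By Kato's formula \cite{K}, on bounded uniformly continuous functions we have
\[
\Lambda\big(\Lambda+(\partial_t-\Delta)^s\big)^{-1}=\int_0^\infty g(\tau)S_\tau\,d\tau .
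\]
This operator is convolution with $G(x,\tau)=g(\tau)(4\pi\tau)^{-n/2}e^{-|x|^2/4\tau}\one_{\{\tau>0\}}$. Applying it to mollifications, we see that \eqref{model} is equivalent to
\[
u=\T u,\qquad\text{where }\T v:=G*F(\cdot,v).
\]
As $G\in L^1$, solutions are uniformly continuous. Moreover,
\begin{equation}\label{order}
v\ge w\quad\Longrightarrow\quad\T v-\T w\ge\tfrac12G*(v-w).
\end{equation}

Put $\omega_\ell=\ell^{-2s}$ if $s<1$, and $\omega_\ell=e^{-c_0\ell}$ with a small $c_0>0$ if $s=1$.

\begin{lemma}\label{decay}
Let $\ell\ge1$.

{\rm(i)} $\int_0^\infty g(\tau)e^{-\ell^2/(400n\tau)}d\tau\le C\omega_\ell$. Hence the mass of $G$ on $\{|x|\ge\ell/10\}\cup\{\tau\ge\ell^2\}$ is at most $C\omega_\ell$.

{\rm(ii)} If a solution $v$ satisfies $v\ge1-\delta$ in $B_{\ell/10}(x)\times\R$, then $v(x,\cdot)\ge1-C\omega_\ell$.
\end{lemma}

\begin{proof}
Part (i) follows by direct integration. For (ii) with $s=1$, we have $(\partial_t-\Delta+\mu)(1-v)\le0$ in the cylinder. Comparison with $Ce^{-c\ell}\sum_i\cosh(\sqrt\mu(y_i-x_i))$ gives the claim.

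For $s<1$ and $0<r\le\ell/10$, let $m(r)$ be the supremum of $1-v(y,t)$ over $|y-x|\le\ell/10-r$ and $t\in\R$. Fix $\lambda<1$ with $q\lambda^{-2s}<1$. We have $1-v=G*(1-F(\cdot,v))$, and $1-F(\cdot,v)\le q(1-v)$ in the cylinder. Hence $m(r)\le q\,m(\lambda r)+Cr^{-2s}$, which gives $\sup_rr^{2s}m(r)\le C$.
\end{proof}

Fix $M_0$ such that $|U|\ge1-\delta/2$ for $|z|\ge M_0$. Put $V(z,t)=F(t,U(z,t))$. By Lemma \ref{decay},
\begin{equation}\label{tail}
1-|U|\le C\omega_\ell\quad\text{and}\quad1-|V|\le C\omega_\ell\qquad\text{for }|z|\ge\ell/4 .
\end{equation}
When a time $t$ has been fixed, we write $V_\tau=e^{\tau\partial_z^2}[V(\cdot,t-\tau)]$, and $dV$ for the measure $\partial_zV(\cdot,t-\tau)$, which has mass $2$. Then
\begin{equation}\label{rep}
U(z,t)=\int_0^\infty g(\tau)V_\tau(z)\,d\tau,\qquad V_\tau(z)=-1+\int\Phi\Big(\frac{z-z'}{\sqrt{2\tau}}\Big)dV(z').
\end{equation}
In particular $0\le V_\tau'\le C\tau^{-1/2}$. Since $dV$ has mass at least $1$ in $[-M_0,M_0]$, the range $\tau\ge z^2$ gives
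\begin{equation}\label{low}
1-U(z,t)\ge cz^{-2s}\qquad(z\ge1,\ s<1).
\end{equation}

By Dini's theorem, applied to $\inf_tu$ and $\sup_tu$, the limits \eqref{lim} are locally uniform in $x'$. Thus $\Omega^+$, $\Omega^-$ and $\Sigma$ are nonempty. We set $D^\pm(x)=\dist(x,\R^n\setminus\Omega^\pm)$.

\begin{lemma}\label{slide}
Let $b\le1$ be continuous, and suppose that $\mathcal O=\{b>u\}$ lies in $B_R\times\R$ for some $R$. If $\T\max\{u,b\}\ge b+\eps$ on $\mathcal O$ for some $\eps>0$, then $b\le u$ everywhere.
\end{lemma}

\begin{proof}
Let $u_\lambda=u(\cdot+\lambda e_n,\cdot)$, so that $u_\lambda\ge u$ for $\lambda\ge0$. On $\mathcal O$ we have $b\le1-\eps$, so $u_\lambda\ge b$ for large $\lambda$. Let $\lambda_0\ge0$ be the least such $\lambda$. Then $u_{\lambda_0}=\T u_{\lambda_0}\ge\T\max\{u,b\}\ge b+\eps$ on $\mathcal O$. If $\lambda_0>0$, uniform continuity would allow us to decrease it. Hence $\lambda_0=0$.
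\end{proof}

Finally we recall three facts from \cite[Part III]{Mag} and \cite[Sections 4 and 5]{CRS}. Minimizers are identified with their closed representatives, and the mean curvature of $B_r$ is $(n-1)/r$.
\begin{itemize}
\item[(P1)] Let $\varphi$ be smooth, and let $H$ minimize $\Per(H)+\int_H\varphi$ near $p\in\partial H$. If $H$ has an exterior tangent ball at $p$, then $\partial H$ is smooth near $p$, with mean curvature $-\varphi$. A minimizer in all of $\R^n$ with positive measure contains a ball of radius $c/\|\varphi\|_\infty$, by the density estimates.
\item[(P2)] Let $s<\frac12$, and suppose that $\Per_s(H)$ cannot be lowered by removing subsets of a neighbourhood of $p\in\partial H$. If $H$ has an exterior tangent ball at $p$, then $\mathrm{p.v.}\int(\one_H-\one_{H^c})(y)|y-p|^{-n-2s}dy\ge0$.
\item[(P3)] Suppose that $\Per_s(H)+a|H|$ cannot be lowered by adding subsets of $B_{2r}$, where $0\le ar\le c$, and $a=0$ if $s<\frac12$. If $|B_{2r}\setminus H|\le cr^n$, then $B_r\subset H$.
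\end{itemize}

\section{Gaussian average inequalities}\label{s3}

\begin{proof}[Proof of Theorem \ref{avg}]
(i) Let $w(y,\sigma)=V_\sigma(d(y)+a\sigma)$. Since $|\nabla d|=1$ a.e.\ in $B_r(x)$,
\[
(\partial_\sigma-\Delta)w=V_\sigma'(d+a\sigma)\,(a-\Delta d)\le0\quad\text{in }B_r(x)\times(0,\tau].
\]
So $w-e^{\sigma\Delta}[V(d)]$ is subcaloric there. It vanishes at $\sigma=0$ and is at most $2$. Its value at $(x,\tau)$ is therefore at most twice the probability that Brownian motion from $x$ leaves $B_r(x)$ before time $\tau$. This probability is at most $C_ne^{-r^2/(4n\tau)}$.

(ii) For $r\ge0$ put $A_r(y)=\sqrt{2\tau}\,\Phi^{-1}\big(e^{\tau\Delta}\one_{H+\overline B_r}(y)\big)$. Then
\[
A_{r+|h|}(y+h)\ge A_r(y),\qquad A_{r+r'}\ge A_r+r',\qquad|\nabla A_r|\le1 .
\]
The first inequality is an inclusion of sets. The second is the Gaussian isoperimetric inequality \cite{Bo}. The third holds because half-spaces have the largest barycentre among sets of given Gaussian measure.

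Use the first two when $r\ge|x-p|$, and the first and third when $r<|x-p|$. In both cases
\[
A_r(x)\ge a+r-|x-p| .
\]
For $z'\le\ell$ we have $\{d\ge z'\}=H+\overline B_{\ell-z'}$, and therefore
\[
e^{\tau\Delta}\one_{\{d\ge z'\}}(x)\ge\Phi\Big(\frac{d(x)+a-z'}{\sqrt{2\tau}}\Big).
\]
For $z'>\ell$, the right side is at most $e^{\tau\Delta}\one_H(x)$, by the case $z'=\ell$. Integration against $dV(z')$ completes the proof.
\end{proof}

\section{Comparison principles for sets and their application}\label{s4}

In this section we give conditions on $\partial H$ that force $H\subset\Omega^+$. The natural unit of curvature at scale $\ell$ is
\[
\kappa_\ell=\ell^{-1}\ \ (s<\tfrac12),\qquad\kappa_\ell=(\ell\log\ell)^{-1}\ \ (s=\tfrac12),\qquad\kappa_\ell=\omega_\ell\ \ (s>\tfrac12).
\]
Note that $\ell\kappa_\ell\to0$ when $s\ge\frac12$. For large $\ell$,
\begin{equation}\label{kap}
c\,\omega_\ell\le\kappa_\ell\int_1^{\ell^2}\sqrt\tau\,g\,d\tau\le\kappa_\ell\int_0^{\ell^2}\sqrt\tau\,g\,d\tau\le C\omega_\ell .
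\end{equation}

If $s<1$, let $\rho=\theta\ell$ with a small $\theta\in(0,\frac18)$, and call $B_\rho(y)$ \emph{negative} if $|B_\rho(y)\cap\Omega^-|>\frac34|B_\rho|$. If $s=1$, let $\rho=\ell^{1/(n+2)}$, and call $B_\rho(y)$ negative if it lies in $\Omega^-$. Let $Z^+_\ell$ be the set of $p$ such that no negative ball has its centre in $B_{4\ell}(p)$. Positive balls and $Z_\ell^-$ are defined by exchanging the signs.

Condition \eqref{Q} is used only through the following observation. Let $x\notin\Omega^-$, and let $I$ be any time interval of length $M+2$. By \eqref{Q} and uniform continuity, the integral of $1+u$ over $B_{M+2}(x)\times I$ is at least $c$. Consequently, if $\rho$ is large and $B_\rho(y)$ is not negative, then
\begin{equation}\label{mass}
\fint_{B_{2\rho}(y)\times I}(1+u)\ge c\vartheta,\qquad\text{where }\vartheta=1\text{ if }s<1,\quad\vartheta=\rho^{-n}\text{ if }s=1 .
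\end{equation}

\begin{proposition}\label{P1}
There are $K\ge n$ and $\theta>0$ such that the following holds for large $\ell$. Let $H$ be compact. Suppose that each $p\in\partial H$ with an exterior tangent ball satisfies one of these conditions:
\begin{itemize}
\item[(a)] $D^+(p)\ge4\ell$;
\item[(b)] $s\ge\frac12$, $\partial H$ is smooth near $p$, and its mean curvature at $p$ is at most $-K\kappa_\ell$;
\item[(c)] $\dist(p,Z_\ell^+)\le\ell$, $\partial H$ is smooth near $p$, and its mean curvature at $p$ is at most $7K\kappa_\ell$.
\end{itemize}
Then $H\subset\Omega^+$.
\end{proposition}

\begin{proof}
Put
\[
d=\ell-\dist(\cdot,H),\qquad\eps=C_1\omega_\ell,\qquad b=U(d,t)-\eps,\qquad v=\max\{u,b\}.
\]
If $s<\frac12$, take $K=n$. The remaining constants are chosen in the order $C_1,K,\theta$, and then $\ell$ is taken large. It suffices to prove that $\T v-b\ge\omega_\ell$ at each point $(x,t)$ where $b>u$. Indeed, such a point has $z:=d(x)>-\ell/2$, by \eqref{tail}. So Lemma \ref{slide} applies and gives $u\ge b\ge1-\delta$ near $H$.

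The bounds on the slope of $F$ give
\begin{equation}\label{shift}
F(\cdot,b)\ge V(d,\cdot)-\eps\big(q+\one_{\{|d|\le M_0\}}\big).
\end{equation}
Let $\sigma=1-q-G*\one_{\{|d|\le M_0\}}(x,t)$. Then $\sigma\ge-1$, and $\sigma\ge\frac{1-q}2$ once $|z|$ exceeds a fixed number $M_1$. If $z\ge\ell/2$, then \eqref{tail} and Lemma \ref{decay}(i) give $\T v-b\ge\frac{1-q}2\eps-C\omega_\ell$, which is enough.

So let $|z|<\ell/2$. The points of $H$ nearest to points of $B_{\ell/4}(x)$ lie in $B_{2\ell}(x)$ and have exterior tangent balls. None of them satisfies (a), for otherwise $D^+(x)\ge\ell$ and $u(x,t)\ge1-C\omega_\ell\ge b(x,t)$.

The distance function is locally semiconcave off $H$. Almost everywhere its Laplacian is at most $\sum k_i/(1+k_i\dist)\le\sum k_i$, where the $k_i$ are the principal curvatures at the nearest point. Hence $\Delta d\ge a$ in $B_{\ell/4}(x)$. Here $a=K\kappa_\ell$ if all these nearest points satisfy (b), and $a=-7K\kappa_\ell$ otherwise.

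Write $J_\tau=S_\tau[F(\cdot,v)](x,t)$. By \eqref{shift} and Theorem \ref{avg}(i),
\begin{equation}\label{J}
J_\tau\ge V_\tau(z+a\tau)-\eps\,e^{\tau\Delta}\big[q+\one_{\{|d|\le M_0\}}\big](x)-Ce^{-\ell^2/(64n\tau)} .
\end{equation}
Integrating against $g$ and using \eqref{rep}, we obtain
\begin{equation}\label{Tb}
\T v-b\ge\mathcal I+\eps\sigma-C\omega_\ell,\qquad\mathcal I:=\int_0^\infty g(\tau)\big[V_\tau(z+a\tau)-V_\tau(z)\big]d\tau .
\end{equation}

\emph{Case 1: $a>0$.} Here $\mathcal I\ge0$, which settles $|z|\ge M_1$ when $C_1$ is large. If $|z|<M_1$ and $1\le\tau\le\ell^2$, then $a\tau\le\sqrt\tau$, so $V_\tau'\ge c\tau^{-1/2}$ on $[z,z+a\tau]$. By \eqref{kap}, $\mathcal I\ge cK\omega_\ell$. It remains to take $K$ large compared with $C_1$.

\emph{Case 2: $a<0$ and $|z|\ge\rho$.} For every $z$, \eqref{kap} gives $\mathcal I\ge-CK\omega_\ell$. This suffices if $s<\frac12$, because then $K=n$.

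If $s\ge\frac12$, we need a bound independent of $K$. For $\tau\le\ell^2$ we have $|a|\tau\le\rho/2$. So \eqref{tail} and \eqref{rep} give
\[
V_\tau'\le C\tau^{-1/2}\big(e^{-\rho^2/(64\tau)}+\omega_\rho\big)\quad\text{on }[z+a\tau,z].
\]
The integral $\int_0^{\ell^2}\sqrt\tau\,g\,e^{-\rho^2/(64\tau)}d\tau$ tends to $0$ if $s>\frac12$, and stays bounded if $s=\frac12$. Thus the range $\tau\le\ell^2$ contributes $o(\omega_\ell)$ to $\mathcal I$. The range $\tau>\ell^2$ contributes at least $-C\omega_\ell$. The term $\eps\sigma$ in \eqref{Tb} dominates both.

\emph{Case 3: $a<0$ and $|z|<\rho$.} We improve \eqref{J} for $\rho^2\le\tau\le2\rho^2$. Let $p\in H$ be nearest to $x$, and put $d_p=\ell-|\cdot-p|\le d$. Then
\[
F(\cdot,v)\ge V(d_p,\cdot)+\tfrac12\big(u-U(d_p,\cdot)\big)_+-\tfrac32\eps .
\]
Let $y=x+4\rho\frac{x-p}{|x-p|}$. Some point of $B_{2\ell}(x)$ satisfies (c), so $B_\rho(y)$ is not negative. On $B_{2\rho}(y)$ we have $d_p\le-\rho$, and the heat kernel centred at $x$ is at least $c\rho^{-n}$. Theorem \ref{avg}(i), applied to the set $\{p\}$ with $a=-4n/\ell$, now gives
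\[
J_\tau-V_\tau(z)\ge c\fint_{B_{2\rho}(y)}(1+u)(\cdot,t-\tau)-C\Big(\frac\rho\ell+\omega_\rho+\eps\Big).
\]
For small $\theta$ and large $\ell$, the last term is a small multiple of $\vartheta$. Also $g(\tau+M+2)\ge cg(\tau)$ for $\tau\ge1$. We use \eqref{mass} on consecutive subintervals of $[\rho^2,2\rho^2]$, and \eqref{J} for all other $\tau$. This yields
\[
\T v-b\ge c\,\vartheta\int_{\rho^2}^{2\rho^2}g\,d\tau-C(K+C_1)\omega_\ell .
\]
If $s<1$, the first term is at least $c\theta^{-2s}\omega_\ell$, and we take $\theta$ small. If $s=1$, it is at least $c\rho^{-n}e^{-\Lambda\sqrt\ell}\gg\omega_\ell$.
\end{proof}

For $s\le\frac12$ we also need a nonlocal version. Put $m_\tau(H,p)=2e^{\tau\Delta}\one_H(p)-1$, with positive and negative parts $m_\tau^\pm$. For a large constant $K_1$, define
\[
\mathcal K(H,p)=
\begin{cases}
-\displaystyle\int_0^\infty\tau^{-1-s}m_\tau\,d\tau,&s<\frac12,\\[3mm]
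K_1\displaystyle\int_0^\infty\tau^{-3/2}m_\tau^-\,d\tau-\int_{\ell^{3/2}}^\infty\tau^{-3/2}m_\tau^+\,d\tau,&s=\frac12 .
\end{cases}
\]
At a point with an exterior tangent ball, $\mathcal K$ is well defined in $(-\infty,\infty]$. It decreases when $H$ is enlarged. For $s<\frac12$ it is a negative multiple of the integral in (P2).

\begin{proposition}\label{P2}
Let $s\le\frac12$. There are $K_1,\gamma>0$ such that the following holds for large $\ell$. Let $H$ be compact. Suppose that each $p\in\partial H$ with an exterior tangent ball satisfies $D^+(p)\ge4\ell$ or $\mathcal K(H,p)\le-\ell^{-2s-\gamma}$. Then $H\subset\Omega^+$.
\end{proposition}

\begin{proof}
Let $H'=H+\overline B_\ell$, and put
\[
d=\ell-\dist(\cdot,H'),\qquad\psi=\min\big\{1,(|d|/\sqrt\ell-1)_+\big\},\qquad b=U(d,t)-\ell^{-7s/4}\psi .
\]
As before, it suffices to bound $\T b-b$ below by a positive constant at the points $(x,t)$ where $b>u$. These points again have $z:=d(x)>-\ell/2$.

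Since $\int G\,|y|^s<\infty$, we have $|G*\psi-\psi|\le C\ell^{-s/2}$. Since $\psi=0$ where $|d|\le M_0$, it follows that
\begin{equation}\label{Tb2}
\T b-b\ge\T[U(d,\cdot)]-U(d,\cdot)+(1-q)\ell^{-7s/4}\psi-C\ell^{-9s/4}.
\end{equation}
The first difference on the right is at least $-C\ell^{-2s}\log\ell$. For $z\ge\ell/2$ this follows from \eqref{tail}. For $|z|<\ell/2$ it follows from Theorem \ref{avg}(i), applied to one nearest point of $H'$, and from \eqref{kap}. This settles the case $|z|\ge2\sqrt\ell$, where $\psi=1$.

Let $|z|<2\sqrt\ell$, and let $p\in H$ be nearest to $x$. If $D^+(p)\ge4\ell$, then \eqref{low} gives $u\ge1-C\ell^{-2s}>1-c\ell^{-s}\ge b$ at $(x,t)$, a contradiction. So $\mathcal K(H,p)\le-\ell^{-2s-\gamma}$.

Let $p'$ be the point of the segment $[p,x]$ at distance $\ell$ from $p$. As $H'\supset H+p'-p$, we also have $\mathcal K(H',p')\le-\ell^{-2s-\gamma}$. The set $H'$ has tangent balls of radius $\ell/2$ on both sides at $p'$. Hence $m_\tau:=m_\tau(H',p')$ satisfies
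\[
|m_\tau|\le C\min\{1,\sqrt\tau/\ell\}.
\]
Define $a_\tau$ by $2\Phi(a_\tau/\sqrt{2\tau})-1=m_\tau$, and let $I_\tau=V_\tau(z+a_\tau)-V_\tau(z)$. By Theorem \ref{avg}(ii), \eqref{tail} and Lemma \ref{decay}(i),
\begin{equation}\label{Tb3}
\T[U(d,\cdot)](x,t)-U(z,t)\ge\int_0^\infty gI_\tau\,d\tau-C\ell^{-4s}.
\end{equation}

The number $I_\tau$ has the sign of $m_\tau$. To compare their sizes, use \eqref{rep} and the inequality
\[
|\Phi(\xi+\zeta)-\Phi(\xi)-\Phi(\zeta)+\Phi(0)|\le C\min\{1,|\xi|\}\min\{1,|\zeta|\},
\]
with $\xi=(z-z')/\sqrt{2\tau}$ and $\zeta=a_\tau/\sqrt{2\tau}$. By \eqref{tail}, $\int|z-z'|^sdV(z')\le C\ell^{s/2}$. Together with \eqref{gas}, this gives
\begin{equation}\label{Im}
\big|g(\tau)I_\tau-c_*\tau^{-1-s}m_\tau\big|\le C\tau^{-1-s}\min\{1,\ell/\tau\}^{s/2}|m_\tau| .
\end{equation}

If $s<\frac12$, take $\gamma=\frac18\min\{s,1-2s\}$. The integral of the right side of \eqref{Im} is at most
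\[
C\int_0^\infty\tau^{-1-s}(\ell/\tau)^{2\gamma}\min\{1,\sqrt\tau/\ell\}\,d\tau\le C\ell^{-2s-2\gamma}.
\]
If $s=\frac12$, take $\gamma=\frac1{16}$. In this case \eqref{Im} gives
\[
gI_\tau\ge\tfrac{c_*}2\tau^{-3/2}\big(m_\tau^+\one_{\{\tau\ge\ell^{3/2}\}}-K_1m_\tau^-\big)
\]
for a suitable $K_1$. In both cases $\int gI_\tau\,d\tau\ge\frac{c_*}2\ell^{-2s-\gamma}$. Since $\gamma<s/4$, this exceeds the errors in \eqref{Tb2} and \eqref{Tb3}.
\end{proof}

The next lemma shows that the interface cannot fill a large region. It takes the place of the energy and density estimates of the variational theory.

\begin{lemma}\label{por}
For large $R$, every ball of radius $2R$ contains a ball of radius $cR$ that is disjoint from $\Sigma$.
\end{lemma}

\begin{proof}
Let the ball be $B_{2R}$. Put $\ell_1=R/6$ if $s<\frac12$. Otherwise define $\ell_1$ by $\kappa_{\ell_1}=2n/R$, so that $\ell_1=o(R)$. Let $Y_\ell=B_R\setminus(Z^+_\ell\cup Z^-_\ell)$. We claim that
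\begin{equation}\label{Y}
|Y_\ell|\le\tfrac12|B_R|
\end{equation}
for some $\ell\in[c\ell_1,\ell_1]$ if $s<1$, and for $\ell=\ell_1$ if $s=1$. Observe that for $p\in Y_\ell$, the ball $B_{4\ell}(p)$ contains the centres of a positive ball and of a negative ball.

Let $s<1$. Let $\chi$ be the indicator function of $\Omega^-\cap B_{2R}$, and let $\chi_\rho(y)$ be its mean over $B_\rho(y)$. For $p\in Y_\ell$, the $C/\rho$-Lipschitz function $\chi_\rho$ oscillates by at least $\frac12$ on $B_{4\ell}(p)$. The Poincar\'e inequality then gives $\int_{B_{5\ell}(p)}\rho^2|\nabla\chi_\rho|^2\ge c\ell^n$. Integration in $p$ yields $|Y_\ell|\le C\|\rho\nabla\chi_\rho\|_2^2$. The Fourier transform of $\one_{B_1}$ is $O(|\xi|^{-(n+1)/2})$, and $n\ge2$. So Plancherel's theorem gives
\[
\int_0^{\ell_1}|Y_\ell|\,\frac{d\ell}\ell\le C\|\chi\|_2^2\le C|B_R|,
\]
and \eqref{Y} follows.

Let $s=1$, so that $\ell$ is comparable to $\log R$. Let $H$ minimize $\Per(H)+K\kappa_{\rho/8}|H|$ among the sets containing $\{D^+\ge\rho/2\}\cap\overline B_{2R}$. Intersection with a ball does not increase the perimeter, so $H\subset\overline B_{2R}$. Comparison with this ball gives $\Per(H)\le CR^{n-1}+Ce^{-c\rho}R^n$. By (P1) and Proposition \ref{P1} at scale $\rho/8$, we have $H\subset\Omega^+$. For $p\in Y_\ell$, the ball $B_{5\ell}(p)$ thus contains a unit ball inside $H$ and another outside $H$. Hence $\Per(H;B_{5\ell}(p))\ge c$, and $|Y_\ell|\le C\ell^n\Per(H)=o(R^n)$. This proves \eqref{Y}.

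By symmetry we may now assume that $|Z^+_\ell\cap B_R|\ge\frac14|B_R|$. If $s<\frac12$, pick $p\in Z_\ell^+\cap B_R$. The ball $H=\overline B_\ell(p)$ satisfies (c) at every boundary point, so it lies in $\Omega^+$.

If $s\ge\frac12$, then $2n/R\le\kappa_\ell\le C/R$. Choose a smooth function $\varphi$ with values in $[-7K\kappa_\ell,K\kappa_\ell]$. Let it equal $-7K\kappa_\ell$ on $Z_\ell^+\cap B_R$, and $K\kappa_\ell$ outside the $\ell$-neighbourhood of that set. Let $H\subset\overline B_{2R}$ be a global minimizer of $\Per(H)+\int_H\varphi$. It has positive measure, because
\[
\Per(B_R)+\int_{B_R}\varphi\le\Big(\frac nR-K\kappa_\ell\Big)|B_R|<0 .
\]
By (P1), each boundary point with an exterior tangent ball satisfies (b) or (c). So $H\subset\Omega^+$. Again by (P1), $H$ contains a ball of radius $cR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
The functions $D_k^\pm=R_k^{-1}D^\pm(x_k+R_k\,\cdot)$ are $1$-Lipschitz and vanish at $0$. Along a subsequence they converge locally uniformly to functions $D^\pm_\infty$. Put $E^\pm=\{D_\infty^\pm>0\}$ and $S=\R^n\setminus(E^+\cup E^-)$. The sets $E^\pm$ are open and disjoint, the rescaled interfaces converge to $S$, and the last assertion of the theorem holds. By Lemma \ref{por}, $S$ has no point of density one. Hence $|S|=0$.

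Fix a closed ball $B$ and $\eps>0$, and let $A_\eps=\{D_\infty^+\ge\eps\}\cap B$. Put $a=\eps$ if $s\ge\frac12$, and $a=0$ otherwise. Let $H_\eps$ minimize $\Per_s(H)+a|H|$ among the sets with $A_\eps\subset H\subset B$. We claim that
\begin{equation}\label{hull}
x_k+R_kH_\eps\subset\Omega^+\quad\text{for large }k .
\end{equation}
Take $\ell=\eps R_k/10$, so that $D^+\ge5\ell$ on $x_k+R_kA_\eps$ for large $k$.

If $s\ge\frac12$, the constraint $H\subset B$ may be dropped, since $B$ is convex. By (P1), at the relevant boundary points off the obstacle, the dilated set has mean curvature $-\eps/R_k\le-K\kappa_\ell$. Proposition \ref{P1} gives \eqref{hull}.

If $s<\frac12$, let $r=\eps/10$ and $H'=H_\eps+\overline B_r$. Write a point $p'\in\partial H'$ as $p+r\nu$, with $p\in H_\eps$ and $|\nu|=1$. If $p\in A_\eps$, then $D^+(x_k+R_kp')\ge4\ell$. Otherwise $\mathcal K(H_\eps,p)\le0$ by (P2). Let $p_0$ minimize $\nu\cdot y$ over $y\in H_\eps$. The set $H'$ contains the disjoint sets $H_\eps+r\nu$ and $B_r(p_0)$. Hence $\mathcal K(H',p')\le-c(\eps,B)$. After dilation this bound becomes $-c(\eps,B)R_k^{-2s}\le-\ell^{-2s-\gamma}$. Proposition \ref{P2} gives \eqref{hull}.

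By \eqref{hull}, $A_\eps\subset H_\eps\subset B\setminus E^-$. As $|S|=0$, it follows that $H_\eps\to E^+\cap B$ in $L^1$ when $\eps\to0$. Lower semicontinuity yields
\[
\Per_s(E^+\cap B)\le\Per_s\big((E^+\cap B)\cup W\big)\quad\text{for every measurable }W\subset B .
\]
Letting $B$ exhaust $\R^n$, we see that the perimeter of $E^+$ cannot be lowered by adding a bounded set. The same holds for $E^-$, which is the complement of $E^+$ up to a null set. By submodularity of $\Per_s$, both sets are minimizers.

It remains to show that $S=\partial E^\pm$. Suppose that $E^-\cap B_{2r}(x)=\emptyset$, and take $B\supset B_{2r}(x)$. Then $|B_{2r}(x)\setminus H_\eps|\to0$, so (P3) gives $B_r(x)\subset H_\eps$ for small $\eps$. By \eqref{hull}, $D_\infty^+(x)\ge r$, and so $x\notin S$. Thus $S=\partial E^-$, and likewise $S=\partial E^+$.
\end{proof}

\section{The proof of De Giorgi's conjecture for master equations}\label{s5}

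For $x\in\Sigma$ and $r>0$, let $\Theta(x,r)$ be the least $h\ge0$ for which some unit vector $e=e(x,r)$ satisfies
\[
\{y\in B_r(x):\pm e\cdot(y-x)>h\}\subset\Omega^\pm .
\]
Put $\Theta(r)=\sup_{x\in\Sigma}\Theta(x,r)\le r$. Since $\Omega^+$ and $\Omega^-$ are disjoint,
\begin{equation}\label{normal}
|e(x,r)-e(y,R)|\le C\,\Theta(R)/r\quad\text{whenever }x,y\in\Sigma\text{ and }B_r(x)\subset B_R(y).
\end{equation}
We first show that $\Theta(r)=o(r)$. This is the only step that uses the bound on $n$. We then improve the estimate to $\Theta(r)=O(r^\alpha)$ with $\alpha<1$. That is enough to start the sliding method in a whole half-space of directions.

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1.} We show that $\Theta(r)=o(r)$ as $r\to\infty$.

By Theorem \ref{blow}, it suffices to prove that every limit $E^+$ is a half-space. It is a nontrivial minimizer, and $E^++\lambda e_n\subset E^+$ for $\lambda>0$. We recall the standard Bernstein argument; see \cite{FV} for $s<\frac12$.

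A tangent cone of $E^+$ at infinity is minimizing. Since $n-1\le n_s$, it is smooth away from its vertex. Let $\nu$ be its inner normal. The unit vectors $e$ with $\nu\cdot e\ge0$ form a closed proper subset of the sphere, and this subset contains $e_n$. For $e$ on its boundary, the Jacobi field $\nu\cdot e\ge0$ vanishes somewhere. By the strong maximum principle it vanishes identically. (In the classical case the link is connected. For the nonlocal Jacobi operator see \cite{DPW}.) So the cone is invariant under translations along $e$. It is therefore smooth at the vertex, hence a half-space. By the monotonicity formula, $E^+$ is a half-space too.

\medskip\noindent\textbf{Step 2.} Let $\alpha=\frac2{1+2s}$ if $s>\frac12$, and $\alpha=\frac{1+2s}{1+2s+\gamma}$ if $s\le\frac12$. We show that
\begin{equation}\label{power}
\Theta(r)\le Cr^\alpha\quad\text{for }r\ge1,
\end{equation}
where $C$ may depend on $u$.

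Suppose not. Then $N_k:=\sup_{r\ge1}\Theta(r)/(r^\alpha+r/k)$ is finite and tends to $\infty$. Choose $r_k$ at which the quotient is at least $N_k/2$. Put $h_k=\Theta(r_k)$ and $\eps_k=h_k/r_k$. Then $h_k/r_k^\alpha\to\infty$ and $r_k\to\infty$, while $\eps_k\to0$ by Step 1. Moreover,
\begin{equation}\label{peak}
\Theta(\lambda r_k)\le2\max\{\lambda^\alpha,\lambda\}\,h_k\qquad\text{whenever }\lambda r_k\ge1 .
\end{equation}
Pick $x_k\in\Sigma$ with $\Theta(x_k,r_k)\ge h_k/2$. The statements of Propositions \ref{P1} and \ref{P2} do not involve coordinates. We may therefore use coordinates in which $x_k=0$ and $e(0,r_k)=e_n$. Write $\xi=x'/r_k$ and $L_k=\eps_k^{-1/s}$.

Summing \eqref{normal} over dyadic scales and using \eqref{peak}, we get $|e(0,\lambda r_k)-e_n|\le C\eps_k\log(2\lambda)$ for $\lambda\ge1$. Since $\eps_k\log L_k\to0$, it follows that
\begin{equation}\label{growth}
\big\{x\in B_{2L_kr_k}:\pm x_n>Ch_k(1+|\xi|)\log(2+|\xi|)\big\}\subset\Omega^\pm .
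\end{equation}
Similarly, for fixed $L\ge1$ and $\lambda\le1$, and for $x\in\Sigma\cap B_{Lr_k}$, we get $|e(x,\lambda r_k)-e_n|\le C_L\eps_k\lambda^{\alpha-1}$ when $k$ is large. Hence
\[
|y_n-x_n|\le C_Lh_k\lambda^\alpha\qquad\text{for }y\in\Sigma\cap B_{\lambda r_k}(x).
\]
Every vertical segment from $\Omega^-$ to $\Omega^+$ meets $\Sigma$. Consider the sets $\Sigma\cap B_{2L_kr_k}$ in the variables $(\xi,x_n/h_k)$. By the Arzel\`a--Ascoli argument, a subsequence of them converges locally to the graph of a continuous function $w$ on $\R^{n-1}$, with
\[
w(0)=0,\qquad|w(\xi)|\le C(1+|\xi|)\log(2+|\xi|).
\]
Together with \eqref{growth}, this convergence gives numbers $\delta_k\to0$ such that
\begin{equation}\label{trap}
\big\{x\in B_{2L_kr_k}:\pm\big(x_n/h_k-w(\xi)\big)>\delta_k(1+|\xi|)^{1+s}\big\}\subset\Omega^\pm .
\end{equation}

Let $\mathcal A=-\Delta$ if $s\ge\frac12$, and $\mathcal A=(-\Delta)^{\frac12+s}$ if $s<\frac12$. We claim that $\mathcal Aw=0$ in the viscosity sense. By symmetry, it suffices to prove $\mathcal Aw\le0$.

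If this fails, a quadratic polynomial $P$ touches $w$ strictly from above at the centre $\xi_0$ of a closed ball $B'$, and $\mathcal A\varphi_0(\xi_0)>0$. Here
\[
\varphi_\beta=P-\beta\ \text{ in }B',\qquad\varphi_\beta=w+\beta(1+|\xi|)^{1+s}\ \text{ outside }B' .
\]
As $\beta\downarrow0$, the set $\mathcal N=\{\varphi_\beta\le w+\frac\beta2(1+|\xi|)^{1+s}\}$ shrinks to $\xi_0$. Fix $\beta>0$ so small that $\mathcal N$ lies in the interior of $B'$ and $\mathcal A\varphi_\beta\ge c>0$ on $\mathcal N$. Write $\varphi=\varphi_\beta$, and let $H_k$ be the closure of
\[
\{x\in B_{L_kr_k}:x_n>h_k\varphi(\xi)\}.
\]
Take $\ell=r_k^\alpha$, so that $\ell=o(h_k)$. For large $k$, \eqref{trap} shows that every $p\in\partial H_k$ has $D^+(p)\ge\beta h_k/4\ge4\ell$, except possibly the points $p=(r_k\xi,h_k\varphi(\xi))$ with $\xi\in\mathcal N$. We verify a curvature condition at these points.

If $s>\frac12$, the mean curvature at $p$ is $h_kr_k^{-2}(\Delta P+o(1))$. This is at most $-K\kappa_\ell$, because $h_kr_k^{-2}\gg r_k^{\alpha-2}=\ell^{-2s}$.

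If $s\le\frac12$, write $\tau=r_k^2\sigma$. We assert that, uniformly in $\xi\in\mathcal N$ and $\sigma>0$,
\begin{equation}\label{mexp}
m_\tau(H_k,p)=\eps_k\frac{(\varphi-e^{\sigma\Delta}\varphi)(\xi)}{\sqrt{\pi\sigma}}+O\big(\eps_k^{3/2}\min\{\sigma^{1/2},\sigma^{3s/4}\}\big).
\end{equation}
Replacing $H_k$ by the whole epigraph changes $m_\tau$ by at most $C\min\{1,\sigma L_k^{-2}\}$, which is within the stated error. For the epigraph, $m_\tau=1-2\,\mathbb E\,\Phi(X+Y)$. Here $\mathbf g$ is a standard Gaussian vector in $\R^{n-1}$, and
\[
X=\eps_k\nabla\varphi(\xi)\cdot\mathbf g,\qquad Y=\eps_k\frac{\varphi(\xi+\sqrt{2\sigma}\,\mathbf g)-\varphi(\xi)}{\sqrt{2\sigma}}-X .
\]
We have $\mathbb E\,\Phi(X)=\frac12$ and $|Y|\le C\eps_k\min\{\sigma^{1/2},\sigma^{s/2}\}(1+|\mathbf g|^2)$. Then \eqref{mexp} follows from
\[
|\Phi(X+Y)-\Phi(X)-\Phi'(0)Y|\le C|Y|\,(|X|+|Y|)^{1/2}.
\]

For $s<\frac12$, integration of \eqref{mexp} gives $\mathcal K(H_k,p)=-\eps_kr_k^{-2s}\big(c\,\mathcal A\varphi(\xi)+o(1)\big)$. For $s=\frac12$, \eqref{mexp} gives $m_\tau\ge c\eps_k\sqrt\sigma$ when $\sigma$ is below a fixed $\sigma_0$, and $|m_\tau|\le C\eps_k\sigma^{3/8}$ otherwise. Hence $\mathcal K(H_k,p)\le-\eps_kr_k^{-1}(c\log r_k-C)$. In both cases $\mathcal K(H_k,p)\le-\ell^{-2s-\gamma}$, because
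\[
\eps_kr_k^{-2s}\gg r_k^{\alpha-1-2s}=\ell^{-2s-\gamma}.
\]

Proposition \ref{P1} or \ref{P2} now gives $H_k\subset\Omega^+$. But the point $(r_k\xi_0,h_k(w(\xi_0)-\beta))$ of $H_k$ lies in $\Omega^-$, by \eqref{trap}. This contradiction proves $\mathcal Aw=0$.

By the growth bound and Liouville's theorem, $w$ is linear; see \cite[Section 6]{CRS} for $s<\frac12$. Then \eqref{trap} gives $\Theta(x_k,r_k)=o(h_k)$, contrary to the choice of $x_k$. This proves \eqref{power}.

\medskip\noindent\textbf{Step 3.} We show that $u$ is one-dimensional.

By \eqref{normal} and \eqref{power}, $e(x,r)$ converges as $r\to\infty$ to a vector $e$ independent of $x$, and $|e(x,r)-e|\le Cr^{\alpha-1}$. Therefore
\begin{equation}\label{cone}
\{y:\pm e\cdot(y-x)>C(1+|y-x|)^\alpha\}\subset\Omega^\pm\qquad\text{for all }x\in\Sigma .
\end{equation}
Fix a unit vector $\nu$ with $\nu\cdot e>0$. By \eqref{cone}, every line parallel to $\nu$ meets $\Sigma$. Also, there is $L$ such that $B_1(x\pm\lambda\nu)\subset\Omega^\pm$ for all $x\in\Sigma$ and $\lambda\ge L$.

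For $\lambda>0$ put $u_\lambda=u(\cdot+\lambda\nu,\cdot)$, and let
\[
W_\lambda=\{x:x\notin\Omega^-,\ x+\lambda\nu\notin\Omega^+\}.
\]
This set lies within distance $L$ of $\Sigma$, and it is empty for $\lambda\ge2L$.

If $u\le u_\lambda$ on $W_\lambda\times\R$, then $u\le u_\lambda$ everywhere. Indeed, wherever $u>u_\lambda$, both values then lie in $[-1,-1+\delta]$ or both lie in $[1-\delta,1]$. The integral equation gives $\sup(u-u_\lambda)_+\le q\sup(u-u_\lambda)_+$, and $q<1$. In particular, $u\le u_\lambda$ for $\lambda\ge2L$.

Let $\lambda_0\ge0$ be least such that $u\le u_\lambda$ for all $\lambda\ge\lambda_0$, and suppose that $\lambda_0>0$. By \eqref{order}, the function $v=u_{\lambda_0}-u\ge0$ satisfies $v\ge\frac12G*v$. Take an integer $N\ge L/\lambda_0$. For $x\in\Sigma$, $y\in B_1(x)$ and all $t$,
\[
\sum_{j=-N}^{N-1}v(y+j\lambda_0\nu,t)\ge2-2\delta .
\]
Since $G$ has a positive lower bound on compact subsets of $\{\tau>0\}$, we get $v\ge c>0$ at all times on the $L$-neighbourhood of $\Sigma$. By uniform continuity, $u\le u_\lambda$ on $W_\lambda\times\R$ for $\lambda$ near $\lambda_0$. This contradicts the minimality of $\lambda_0$.

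So $\lambda_0=0$, and $u$ is nondecreasing along every $\nu$ with $\nu\cdot e>0$. By continuity it is constant along $e^\perp$. By \eqref{order} it is strictly increasing along $e$. By \eqref{lim}, the last component of $e$ is positive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Condition (F1) holds with $\delta=\frac14$. Periodicity gives \eqref{Q} and, with Dini's theorem, \eqref{lim}. It remains to check (F2).

Let $U_0$ be the odd increasing solution of $(-\partial_z^2)^sU_0=(\min a)(U_0-U_0^3)$ with limits $\pm1$; see \cite{CS}. In dimension one, $\T$ preserves oddness, monotonicity in $z$, and the bound $|v|\le1$. On odd functions it also preserves the order on $\{z>0\}$, because the heat kernel decreases with distance. Finally, $\T U_0\ge U_0$ for $z>0$. So the iterates $\T^kU_0$ increase on $\{z>0\}$, and their limit is a solution as in (F2).
\end{proof}

\end{document}
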